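\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Maximal regularity for time-periodic flow past a rigid body and the sharp Oseen-type resolvent estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider viscous flow past a rigid body whose translational and angular velocities are arbitrary bounded periodic functions. For the linearized exterior problem we prove maximal $L^p$-$L^q$ regularity for every period and all $p,q\in(1,\infty)$, and we find the exact range of $q$ in which the problem is well posed among decaying fields. For constant velocities we obtain a resolvent estimate that is uniform on the whole imaginary axis, and the exact order of growth of the translation and rotation terms taken separately. The nonlinear problem is solved for small data, with no relation between the period and the velocities. The rationality condition in earlier work of Eiter is thus not needed for existence. We show that it is necessary for existence in his smaller solution class, in every exterior domain.
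\end{abstract}

\section{Introduction}

We study the linear system
\begin{equation}\label{lin}
\left\{\begin{aligned}
Du-\Delta u+\nabla\pp&=f&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=0&&\text{on }\T\times\partial\Omega,
\end{aligned}\right.
\end{equation}
where
\[
Du:=\partial_tu+\zeta\wedge u-V\cdot\nabla u,\qquad V(t,x):=\eta(t)+\zeta(t)\wedge x,
\]
and the Navier--Stokes problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
Du-\Delta u+u\cdot\nabla u+\nabla\pp&=f&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=V&&\text{on }\T\times\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^3$ is the region outside a rigid body and $\T=\R/T\Z$ for a period $T>0$. The functions $\eta$ and $\zeta$ are the translational and angular velocities of the body, and $u$ and $\pp$ are the velocity and the pressure of the fluid, all in the body frame. An important special case is the uniform screw motion
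\begin{equation}\label{screw}
\eta=\lambda e_1,\qquad\zeta=\omega e_1,\qquad\lambda,\omega>0 .
\end{equation}
With $\cR v:=e_1\wedge v-(e_1\wedge x)\cdot\nabla v$, a mode $u=e^{ist}v$, $s\in\R$, then obeys the resolvent problem
\begin{equation}\label{res}
isv+\omega\cR v-\lambda\partial_1v-\Delta v+\nabla\pp=g,\quad\Div v=0\quad\text{in }\Omega,\qquad v|_{\partial\Omega}=0 .
\end{equation}

Weak solutions to \eqref{NS} for general periodic motions are due to Galdi and Silvestre \cite{GS}. Small solutions in $L^{3,\infty}$ were found by the method of Yamazaki \cite{Y}, in \cite{GHN} for \eqref{screw} and by Hishida \cite{H22} for general motions. The latter work rests on decay estimates \cite{H18,H20} for the linear evolution operator, which assume H\"older continuous velocities; see \cite{A} for recent developments. Pointwise decay is known under alignment conditions on $\eta$ and $\zeta$ \cite{G,H22}. These results do not bound $Du$, $\nabla^2u$ and $\nabla\pp$ by $f$ in one and the same norm. Such maximal regularity estimates are known in the absence of rotation \cite{GK18,ES}. For periodic flow past a rotating body they have, to our knowledge, been obtained only for constant $\zeta$ and in the space $A(\T;L^q)$ of absolutely convergent Fourier series. Eiter and Kyed \cite{EK} assumed $\omega=2\pi/T$, and Eiter \cite{E1} treated all periods when $\lambda=0$.

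The closest work is Eiter's article \cite{E2} on the motion \eqref{screw}. For $q\in(1,2)$ he solved \eqref{res} with a bound that is uniform as long as $\lambda^2/d(s)$ stays bounded, where
\[
d(s):=\dist(s,\omega\Z\setminus\{s\}).
\]
In $\R^3$ his constant has the order $(1+\lambda^2/d(s))^3$. For $\Omega=\R^3$ and $q=2$ he adapted an example from \cite{DV} to obtain growth of order at least $d(s)^{-1/2}$ along a sequence. He solved \eqref{lin} and \eqref{NS} when $2\pi/(T\omega)$ is rational, and conjectured that this condition may be necessary.

We show that the arithmetic of the period affects only one thing, namely whether $Du$ can be split into $\partial_tu+\omega\cR u$ and $-\lambda\partial_1u$. In an inertial frame, the part of a mode that has angular order $k$ sees the symbol $i(\sigma-\lambda\xi_1)+|\xi|^2$ with $\sigma=s+\omega k$. This symbol always controls $\sigma-\lambda\xi_1$ and $|\xi|^2$, but at $\xi=(\sigma/\lambda)e_1$ it is smaller than $|\sigma|$ by the factor $|\sigma|/\lambda^2$. If $Du$ is kept as one term, maximal regularity holds for every period and every bounded motion. Splitting it costs a factor of exact order $1+\lambda^2/d(s)$. For an irrational ratio and a generic force, neither \eqref{lin} nor \eqref{NS} is solvable in the class used in \cite{E2}, which settles the conjecture.

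The passage to an inertial frame is used as in \cite{GK13,E2}. In the exterior domain we replace the compactness argument of \cite{E2} by a decay estimate. It is proved with the ideas of Nash \cite{N} and Schonbek \cite{S} and requires no continuity of $\eta$ and $\zeta$.

Sections \ref{s:not} and \ref{s:main} contain the notation and the results, and Section \ref{s:pre} collects tools. We treat \eqref{lin} in the whole space in Section \ref{s:whole} and in exterior domains in Section \ref{s:ext}. Section \ref{s:res} is devoted to \eqref{res}, Section \ref{s:NS} to \eqref{NS}, and Section \ref{s:counter} to the negative results.

\section{Notation}\label{s:not}

The domain $\Omega$ is either $\R^3$ or an exterior domain of class $C^3$, and $\Omega_\rho:=\Omega\cap B_\rho$. We write $\n\cdot_q$ for the norm of $L^q(\Omega)$ and $q'$ for the conjugate exponent. Fields vanishing on $\partial\Omega$ are extended by zero when convenient; this commutes with $D$. In the linear problems fields may be complex, and the dot product is bilinear. We set $L:=D-\Delta$, and $\PP$ is the Helmholtz projection of $\R^3$.

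For $\kappa\in\mathbb C$ with $|\kappa|=1$, we call $u$ \emph{$\kappa$-periodic} if $u(t+T)=\kappa u(t)$. This lets us treat \eqref{lin} and \eqref{res} together; in statements that do not mention $\kappa$ we mean $\kappa=1$. We write $L^p(\T;X)$ for the $\kappa$-periodic functions with finite norm $(T^{-1}\int_0^T\n u_X^p\,dt)^{1/p}$, and $\n\cdot_{p,q}$ for the norm of $L^p(\T;L^q(\Omega))$. The space $A(\T;X)$ consists of the series $\sum_ku_ke^{2\pi ikt/T}$ with finite norm $\sum_k\n{u_k}_X$.

A \emph{$(p,q)$-solution} to \eqref{lin} is a solution with $u\in L^p(\T;W^{2,q}(\Omega_\rho))$ for all $\rho$ and
\[
[u,\pp]_{p,q}:=\n{Du}_{p,q}+\n{\nabla^2u}_{p,q}+\n{\nabla\pp}_{p,q}<\infty .
\]
It is \emph{decaying} if $u\in L^1(\T;L^r(\Omega))$ for some $r\in(1,\infty)$. Pressures that differ by a function of time are identified.

Let $\Phi_t$ be the flow of $-V$ with $\Phi_0=\mathrm{id}$. Then $\Phi_ty=Q(t)y+b(t)$ with $Q(t)\in SO(3)$, and $\Phi_{t+T}=\Phi_t\circ\Phi_T$. The field in the inertial frame is $u^\sharp(t,y):=Q(t)^\top u(t,\Phi_ty)$. This transformation preserves $L^q$ norms, commutes with $\Delta$ and $\PP$, and satisfies
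\begin{equation}\label{sharp}
(Du)^\sharp=\partial_tu^\sharp .
\end{equation}
Every orientation-preserving isometry is a screw motion. Hence there are Cartesian coordinates $y=(y_1,y')$ in which
\begin{equation}\label{mono}
\Phi_Ty=(y_1-\lambda T,Sy'),\qquad S\in SO(2),\quad\lambda\ge0 .
\end{equation}
We call $\lambda$ the \emph{drift speed}. It agrees with the parameter $\lambda$ in \eqref{screw}, and $\lambda\le|b(T)|/T\le\n\eta_\infty$. We put
\[
q_c:=2\quad\text{if }\lambda>0,\qquad q_c:=3/2\quad\text{if }\lambda=0 .
\]

\section{Main Results}\label{s:main}

Our first theorem concerns general rigid motions.

\begin{thm}\label{t:main}
Let $T>0$, $p,q\in(1,\infty)$ and $|\kappa|=1$. Let $\eta,\zeta$ be measurable and $T$-periodic with $\n\eta_\infty+\n\zeta_\infty\le m$.
\begin{enumerate}[i.]
\item For every $\kappa$-periodic $f\in L^p(\T;L^q(\Omega))$, problem \eqref{lin} has a $(p,q)$-solution with
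\begin{equation}\label{mr}
[u,\pp]_{p,q}\le C\n f_{p,q},
\end{equation}
where $C$ is independent of $f$. At most one $(p,q)$-solution is decaying.
\item If $q<q_c$, a decaying $(p,q)$-solution exists. With a suitably normalized pressure it satisfies \eqref{mr} and
\begin{align}
\n{\nabla u}_{p,\frac{3q}{3-q}}+\n\pp_{p,\frac{3q}{3-q}}&\le C\n f_{p,q},\label{sob1}\\
\n u_{p,\frac{3q}{3-2q}}&\le C\n f_{p,q}&&\text{if }q<3/2,\label{sob2}\\
\lambda^{1/2}\n u_{p,\frac{2q}{2-q}}+\lambda^{1/4}\n{\nabla u}_{p,\frac{4q}{4-q}}&\le Ce^{\lambda^2T}\n f_{p,q}&&\text{if }\lambda>0.\label{drift}
\end{align}
Here $C=C(\Omega,p,q,m)$ if $q<3/2$, and $C=C(\Omega,p,q,m,\lambda,T)$ otherwise.
\item If $q\ge q_c$, $\kappa=1$ and $\Omega\ne\R^3$, there is no constant $C$ such that \eqref{mr} holds for all decaying $(p,q)$-solutions.
\end{enumerate}
\end{thm}

The next two theorems concern uniform screw motions.

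\begin{thm}\label{t:res}
Let $\lambda,\omega>0$ with $\lambda+\omega\le m$, and let $s\in\R$, $q\in(1,2)$ and $g\in L^q(\Omega)$. There is a unique solution to \eqref{res} for which the left-hand side of
\begin{multline}\label{res1}
\n{isv+\omega\cR v-\lambda\partial_1v}_q+\n{\nabla^2v}_q+\n{\nabla\pp}_q+\n\pp_{\frac{3q}{3-q}}\\
+\lambda^{1/2}\n v_{\frac{2q}{2-q}}+\lambda^{1/4}\n{\nabla v}_{\frac{4q}{4-q}}\le C\n g_q
\end{multline}
is finite. It satisfies \eqref{res1} and
\begin{equation}\label{res2}
\n{\dist(s,\omega\Z)v}_q+\n{isv+\omega\cR v}_q+\lambda\n{\partial_1v}_q\le C\Big(1+\frac{\lambda^2}{d(s)}\Big)\n g_q .
\end{equation}
Here $C=C(\Omega,q,m)$ if $q<3/2$, and $C=C(\Omega,q,m,\lambda)$ otherwise.

Conversely, let $q\in(1,\infty)$ and suppose that $\n{isv+\omega\cR v}_q\le K\n g_q$ for all solutions with $v\in C_0^\infty(\Omega)$ and $\pp=0$. Then $K\ge\max\{1,\lambda^2/d(s)\}$.
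\end{thm}

This contains \cite[Theorem 3.1]{E2}. Estimate \eqref{res1} is uniform in $s\in\R$, and the factor in \eqref{res2} is optimal for every $s$ and every domain.

\begin{thm}\label{t:per}
Assume \eqref{screw} and let $T>0$.
\begin{enumerate}[i.]
\item If $q\in(1,2)$ and $f\in A(\T;L^q(\Omega))$, the decaying solution to \eqref{lin} satisfies \eqref{mr}--\eqref{drift} with $A(\T;\cdot)$ in place of $L^p(\T;\cdot)$ and without the factor $e^{\lambda^2T}$. The constant has the same dependence as in Theorem \ref{t:res}.
\item Let $2\pi/(T\omega)$ be rational, so that $\frac{2\pi}T\Z+\omega\Z=d\Z$ with $d>0$. Let $E=L^p(\T;L^q(\Omega))$ with $p,q\in(1,\infty)$, or $E=A(\T;L^q(\Omega))$ with $q\in(1,2)$. Then the solutions from Theorem \ref{t:main} and from part i, respectively, satisfy
\[
\n{\partial_tu+\omega\cR u}_E+\lambda\n{\partial_1u}_E\le C(1+\lambda^2/d)\n f_E ,
\]
where $C$ has the same dependence as in those results. For decaying solutions no such estimate holds with a constant smaller than $\lambda^2/d$.
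\end{enumerate}
\end{thm}

We turn to the nonlinear problem, where all data are real.

\begin{thm}\label{t:NS}
Let $T>0$, $q\in(1,3/2)$ and $p\in(1,\infty)$ with $2/p+3/q<3$. There is $\delta=\delta(\Omega,p,q,T)>0$ with the following property. Let $\n{(\eta,\zeta)}_{W^{1,p}(\T)}\le\delta$, and assume that
\[
\text{(a)}\ \ \n f_{p,q}+\n f_{1,1}\le\delta\qquad\text{or}\qquad\text{(b)}\ \ \lambda>0,\ \ q\le\tfrac65,\ \ \n f_{p,q}\le\delta\lambda^{1/2}.
\]
Then \eqref{NS} has a solution with $u\in L^\infty(\T;L^{3,\infty}(\Omega))$ for which the left-hand sides of \eqref{mr}--\eqref{drift} are finite. For the motion \eqref{screw} with $\lambda+\omega\le\delta$, the same holds with all norms in time replaced by that of $A(\T;\cdot)$, and then $\delta=\delta(\Omega,q)$.
\end{thm}

In \cite[Theorem 3.4]{E2} it is assumed that $q\in[\frac{12}{11},\frac65]$, that the ratio is rational, that $\lambda^2\lesssim d$, and that $\omega\lesssim\lambda^\rho$ for some $\rho>(3q-3)/q$. Theorem \ref{t:NS} needs none of the last three conditions. Together with Theorem \ref{t:per} it recovers that result. Like that result, it is restricted to small data.

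\begin{thm}\label{t:non}
Assume \eqref{screw} and let $2\pi/(T\omega)$ be irrational. Let $p,q\in(1,\infty)$, and let $E$ be $L^p(\T;L^q(\Omega))$ or $A(\T;L^q(\Omega))$, real or complex. For all $f$ outside a meagre subset of $E$ the following holds.
\begin{enumerate}[i.]
\item Problem \eqref{lin} has no distributional solution with $\partial_1u\in L^1(\T;L^q(\Omega))$.
\item Problem \eqref{NS} has no distributional solution with $\partial_1u\in L^1(\T;L^q(\Omega))$ and $u\cdot\nabla u\in L^1(\T;L^r(\Omega))$ for some $r\in[1,q)$.
\end{enumerate}
\end{thm}

The solution class of \cite{E2} requires $\nabla^2u,\partial_1u\in A(\T;L^q)$, $u\in A(\T;L^{2q/(2-q)})$ and $\nabla u\in A(\T;L^{4q/(4-q)})$. For $q<3/2$, the Sobolev and H\"older inequalities then give $u\cdot\nabla u\in A(\T;L^r)$ whenever $r\ge1$ and $\frac2q-1\le\frac1r\le\frac2q-\frac34$. If $q<4/3$, this includes some $r<q$. Thus the conclusions of \cite[Theorems 3.2 and 3.4]{E2} fail for every irrational ratio.

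\section{Preliminaries}\label{s:pre}

We use the following known facts, in which $p,q\in(1,\infty)$.
\begin{enumerate}[(F1)]
\item The solution to $\partial_tw-\Delta w=g$ in $(0,b)\times\R^3$ with $w(0)=0$ satisfies $\n{\nabla^2w}_{L^p(0,b;L^q)}\le C(p,q)\n g_{L^p(0,b;L^q)}$.
\item For $g\in L^p(0,b;L^q(\Omega))$ and $b\le1$, the nonstationary Stokes problem in $\Omega$ with force $g$ and zero initial and boundary values has a unique solution with $w,\partial_tw,\nabla^2w,\nabla\qq\in L^p(0,b;L^q)$. These norms are bounded by $C(\Omega,p,q)\n g_{L^p(0,b;L^q)}$ \cite{GiS,GHHS}. The solution is given by the Stokes semigroup and does not depend on the exponents.
\item If $q<3$ and $\nabla h\in L^q(\Omega)$, there is a constant $c$ such that $\n{h-c}_{3q/(3-q)}\le C\n{\nabla h}_q$ \cite[Chapter II]{Gb}. By real interpolation the same holds in the Lorentz space $L^{3q/(3-q),q}$. Solenoidal fields in $L^q(\Omega)$ with zero trace annihilate gradients in $L^{q'}(\Omega)$ \cite[Chapter III]{Gb}.
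\item In $\R^3$ we have $\int_0^\infty\n{\nabla e^{\tau\Delta}\PP\phi}_{L^{3,1}}d\tau\le C\n\phi_{L^{3/2,1}}$ \cite{Y}. Since $\n h_\infty\le C\n{\nabla h}_{L^{3,1}}$ for $h$ vanishing at infinity, the same bound holds for $\int_0^\infty\n{e^{\tau\Delta}\PP\phi}_\infty d\tau$.
\end{enumerate}

Let $\Omega\neq\R^3$. Fix $R>2$ with $\R^3\setminus\Omega\subset B_{R-2}$, and $\chi\in C_0^\infty(B_R)$ with $\chi=1$ on $B_{R-1}$. No nonzero affine function vanishes on $\partial\Omega$. Poincar\'e's inequality therefore gives
\begin{equation}\label{poin}
\n u_{L^q(\Omega_R)}\le C\n{\nabla u}_q,\qquad\n u_{W^{2,q}(\Omega_R)}\le C\n{\nabla^2u}_q\qquad\text{if }u|_{\partial\Omega}=0 .
\end{equation}
Let $\mathbb B$ be the Bogovski\u\i\ operator of the shell $G:=B_R\setminus\overline{B_{R-2}}$. It inverts the divergence on functions of mean zero and maps $W_0^{j,q}(G)$ boundedly into $W_0^{j+1,q}(G)$ for $j\ge0$ \cite[Chapter III]{Gb}. For $u$ solenoidal in $\R^3$ we set
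\[
\cC u:=(1-\chi)u+\mathbb B(\nabla\chi\cdot u),\qquad U:=\tfrac12\rot\big[\chi\,(\eta\wedge x-|x|^2\zeta)\big].
\]
Both fields are solenoidal. The field $\cC u$ vanishes on $B_{R-2}$ and equals $u$ outside $B_R$, while $U=V$ on $B_{R-1}$. If $\Omega=\R^3$, we put $\chi=0$, $\cC u=u$ and $U=0$.

\begin{lem}\label{l:cut}
The fields $D\cC u-(1-\chi)Du$ and $\nabla^2\cC u-(1-\chi)\nabla^2u$ are supported in $\overline G$. At almost every time their $L^q$ norms are at most
\[
C(q,m,\chi)\big(\n u_{W^{1,q}(G)}+\n{Du}_{L^q(G)}\big).
\]
If $Lu+\nabla\pp=f$ in $\Omega$ and $\int_G\pp\,dx=0$, then
\[
L\cC u+\nabla\big((1-\chi)\pp\big)=(1-\chi)f+k\quad\text{in }\R^3 .
\]
Here $k$ is supported in $\overline G$ and obeys the same bound with $C\n{\nabla\pp}_{L^q(G)}$ added.
\end{lem}

\begin{proof}
The operator $\cC$ commutes with $\partial_t$, and on $G$ the difference $D-\partial_t$ is of first order with bounded coefficients. The claims follow from the product rule, the bounds for $\mathbb B$, and Poincar\'e's inequality for $\pp$.
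\end{proof}

\section{The time-periodic problem in the whole space}\label{s:whole}

In view of \eqref{sharp}, we define $u=\cS f$ and its pressure by
\begin{equation}\label{S}
u^\sharp(t)=\int_0^\infty e^{\tau\Delta}\PP f^\sharp(t-\tau)\,d\tau,\qquad\nabla\pp=f-\PP f .
\end{equation}
The heat semigroup commutes with isometries, so $\cS$ preserves $\kappa$-periodicity. We write $u=u_{\rm near}+u_{\rm far}$ for the contributions of $\tau<T$ and $\tau>T$.

\begin{thm}\label{t:whole}
Let $\Omega=\R^3$ and $f\in L^p(\T;L^q)$.
\begin{enumerate}[i.]
\item If $q<q_c$, then $\cS f$ is a decaying $(p,q)$-solution and satisfies \eqref{mr}--\eqref{drift} with $C=C(p,q)$. It also satisfies \eqref{mr} with $q$ replaced by any $r\in(1,\infty)$ for which $f\in L^p(\T;L^r)$.
\item If $q\ge q_c$, there is a $(p,q)$-solution with $[u,\pp]_{p,q}+\n u_{L^p(\T;W^{2,q}(B_R))}\le C\n f_{p,q}$, where $C$ is independent of $f$.
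\item A $\kappa$-periodic solution with $f=0$ and $u,\nabla\pp\in L^1(\T;L^{r_1}+L^{r_2})$ for some $r_1,r_2\in(1,\infty)$ vanishes.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the drift estimate.} Let $\lambda>0$ and $q<2$. Let $(j,\beta)$ be $(0,\frac12)$ or $(1,\frac14)$, and put $\frac1r=\frac1q-\beta$. The norm of $\nabla^je^{\tau\Delta}\colon L^q\to L^r$ is at most $C\tau^{\beta/2-1}$, whence
\[
\lambda^\beta\n{\nabla^ju_{\rm near}}_{p,r}\le C(\lambda^2T)^{\beta/2}\n f_{p,q}.
\]
For the far part we use the coordinates \eqref{mono}. The function
\[
F(t,y_1):=\n{\PP f^\sharp(t,y_1,\cdot)}_{L^q(\R^2)}
\]
satisfies $F(t-T,y_1)=F(t,y_1+\lambda T)$. Put $\gamma:=\beta+\frac{1+j}2=\frac32-\beta$. We apply Young's inequality in $y'$ to the heat kernel and write $\tau=a+kT$ with $0<a<T$. This gives
\[
\n{\nabla^ju^\sharp_{\rm far}(t,y_1,\cdot)}_{L^r(\R^2)}\le C\int_0^T\big(K*F(t-a,\cdot)\big)(y_1)\,da,
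\]
where
\[
K(z):=\sum_{k\ge1}(kT)^{-\gamma}e^{-(z+k\lambda T)^2/(16kT)} .
\]
For $kT<\tau<(k+1)T$ we have $(z+\lambda\tau)^2\le2(z+k\lambda T)^2+2\lambda^2T^2$. Therefore
\[
K(z)\le\frac{Ce^{\lambda^2T}}T\,I_\gamma(z),\qquad I_\gamma(z):=\int_0^\infty\tau^{-\gamma}e^{-(|z|-\lambda\tau)^2/(32\tau)}d\tau .
\]
The substitution $\rho=\lambda\tau^{1/2}-|z|\tau^{-1/2}$ shows that $\lambda I_{1/2}+|z|I_{3/2}\le C$. By H\"older's inequality, $I_\gamma\le I_{1/2}^\beta I_{3/2}^{1-\beta}\le C\lambda^{-\beta}|z|^{\beta-1}$. The one-dimensional Hardy--Littlewood--Sobolev inequality now yields
\begin{equation}\label{far}
\lambda^\beta\n{\nabla^ju_{\rm far}(t)}_r\le Ce^{\lambda^2T}\n f_{1,q}\qquad\text{for all }t .
\end{equation}
Thus \eqref{S} converges and \eqref{drift} holds. If $q<3/2$ and $\lambda\ge0$, then $\n{e^{\tau\Delta}}_{L^q\to L^r}$ is integrable at infinity for large $r$. In that case $\cS$ is bounded from $L^p(\T;L^q)$ to $L^p(\T;L^q+L^r)$.

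\emph{Step 2: maximal regularity.} Let $q\in(1,\infty)$ be arbitrary, and let $f\in L^p(\T;L^q)$ have bounded spatial support. Fix $q_0\in(1,\min\{q,\frac32\})$. Let $u_+$ be given by \eqref{S} with $f$ replaced by $f1_{t>0}$. By (F1),
\[
\frac1{NT}\int_0^{NT}\n{\nabla^2u_+}_q^p\,dt\le C\n f_{p,q}^p\qquad\text{for all }N\in\mathbb N .
\]
Moreover,
\[
\n{\nabla^2(u-u_+)(t)}_q\le C\int_t^\infty\tau^{-1-\frac32(\frac1{q_0}-\frac1q)}\n{f(t-\tau)}_{q_0}\,d\tau\to0\qquad(t\to\infty).
\]
Since $\n{\nabla^2u(t)}_q$ is periodic, letting $N\to\infty$ gives $\n{\nabla^2u}_{p,q}\le C\n f_{p,q}$. The equation then gives \eqref{mr}. Approximating a general $f$ by $f1_{B_n}$ and using Step 1, we obtain \eqref{mr} in the cases stated in part i. Estimates \eqref{sob1} and \eqref{sob2} follow from (F3).

\emph{Step 3: the case $q\ge q_c$.} Let $f$ have bounded support and $u=\cS f$. Let $\mathcal A$ be the space of solenoidal affine fields, and let $\Pi$ be the $L^2(B_1)$-orthogonal projection onto $\mathcal A$, extended to $L^1_{\rm loc}$. Poincar\'e's inequality gives $\n{u-\Pi u}_{W^{2,q}(B_\rho)}\le C_\rho\n{\nabla^2u}_q$. The operator $D$ acts on $\mathcal A$-valued functions as a linear ordinary differential operator, and
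\[
D\Pi u=\Pi Du-\Pi(D-\partial_t)(u-\Pi u).
\]
Hence $\n{D\Pi u}_{L^p(\T;\mathcal A)}\le C\n f_{p,q}$.

The operator $D\colon W^{1,p}(\T;\mathcal A)\to L^p(\T;\mathcal A)$ has closed range and finite-dimensional kernel. Let $\Pi_0$ be a bounded projection onto this kernel. Then $u-\Pi_0\Pi u$ solves the same problem and satisfies \eqref{mr}. It depends linearly on $f$, and its norm in $L^p(\T;W^{2,q}(B_\rho))$ is at most $C_\rho\n f_{p,q}$. Part ii follows by density.

\emph{Step 4: uniqueness.} In part iii we have $\Div Du=0$. So $\nabla\pp$ is harmonic and therefore zero. Then $u^\sharp$ solves the heat equation, and $u^\sharp(t)=e^{NT\Delta}u^\sharp(t-NT)$ for almost all $t$. The norm of $u^\sharp(t-NT)$ in $L^{r_1}+L^{r_2}$ does not depend on $N$, so the right-hand side tends to zero uniformly as $N\to\infty$.
\end{proof}

\section{The time-periodic problem in an exterior domain}\label{s:ext}

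In this section $\Omega\ne\R^3$. The first two lemmas concern the equations \eqref{lin} on $\R\times\Omega$ without periodicity. For a bounded interval $I$ we set
\[
|u,\pp|_{p,q;I}:=\n u_{L^p(I;W^{2,q})}+\n{Du}_{L^p(I;L^q)}+\n{\nabla\pp}_{L^p(I;L^q)} .
\]
By \eqref{sharp}, this quantity also controls $\sup_I\n{u(t)}_q$.

\begin{lem}\label{l:loc}
Let $f\in L^p_{\rm loc}(\R;L^q(\Omega))$ vanish for $t<a$. There is a unique solution that vanishes for $t<a$ and has $|u,\pp|_{p,q;I}<\infty$ for all bounded $I$. This \emph{causal solution} does not depend on the exponents, and
\[
|u,\pp|_{p,q;(a,b)}\le C(\Omega,p,q,m,b-a)\n f_{L^p(a,b;L^q)} .
\]
If $f=0$ on $(c,c+2)$ and $1<r_0\le r<\infty$, then
\begin{equation}\label{smooth}
|u,\pp|_{p,r;(c+1,c+2)}\le C(\Omega,p,r_0,r,m)\n u_{L^p(c,c+2;L^{r_0})} .
\end{equation}
\end{lem}

\begin{proof}
We first work on $I=(a,a+\tau)$ with $\tau\le1$, using a change of variables in the manner of \cite{IW}. The solenoidal field $W:=V-U$ vanishes on $B_{R-1}$, and its spatial derivatives of orders one to three are bounded by $Cm$. Let $\Psi_t$ be the flow of $-W$ with $\Psi_a=\mathrm{id}$, and let $J:=\nabla\Psi_t$. Then $\Psi_t$ preserves $\Omega$ and the volume, it is the identity near $\partial\Omega$, and $\n{J-\mathrm{Id}}_{W^{2,\infty}}\le C\tau$.

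Put $\tilde u:=J^{-1}u\circ\Psi_t$ and $\tilde\pp:=\pp\circ\Psi_t$. Then $\Div\tilde u=(\Div u)\circ\Psi_t$. Since $\zeta\wedge u=u\cdot\nabla V$, we also have
\[
\partial_t\tilde u=J^{-1}\big(Du+U\cdot\nabla u-u\cdot\nabla U\big)\circ\Psi_t .
\]
So the problem is equivalent to the Stokes system for $(\tilde u,\tilde\pp)$ with force $J^{-1}f\circ\Psi_t+\mathcal E$, where $\mathcal E$ is linear in $(\tilde u,\nabla\tilde\pp)$ and
\[
\n{\mathcal E}_q\le C\tau\big(\n{\tilde u}_{W^{2,q}}+\n{\nabla\tilde\pp}_q\big)+C\n{\tilde u}_{W^{1,q}} .
\]
Because $\tilde u(a)=0$, interpolation gives
\[
\n{\tilde u}_{L^p(I;W^{1,q})}\le C\tau^{1/2}\big(\n{\partial_t\tilde u}_{L^p(I;L^q)}+\n{\tilde u}_{L^p(I;W^{2,q})}\big).
\]
For small $\tau=\tau(\Omega,p,q,m)$, (F2) and a Neumann series yield existence, uniqueness and the estimate on $I$. The series is the same for all exponents.

If $\theta=\theta(t)$ is smooth, then $\theta u$ solves the problem with force $\theta f+\theta'u$. Suppose that $u$ is known up to time $c$. Choose $\theta=0$ for $t\le c-\tau/2$ and $\theta=1$ for $t\ge c-\tau/4$, and solve for $\theta u$ on $(c-\tau/2,c+\tau/2)$. This continues $u$ to time $c+\tau/2$, and iteration proves the first part.

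For \eqref{smooth}, take $\theta=0$ for $t\le c$ and $\theta=1$ for $t\ge c+\frac13$. The first part, applied to $\theta u$, bounds $|u,\pp|_{p,r_0;(c+1/3,c+2)}$. We use Sobolev's embedding and repeat the argument twice, reaching any finite exponent $r$.
\end{proof}

The rate in the next lemma is the one found by Hishida \cite{H18} for H\"older continuous velocities.

\begin{lem}\label{l:dec}
Let $q\in(1,\frac65)$ and $\alpha:=\frac32(\frac1q-\frac12)\in(\frac12,\frac34)$. If $f$ vanishes outside $(0,1)$, the causal solution satisfies
\[
\n u_{L^p(n-1,n+1;L^{q'})}\le C(\Omega,p,q,m)\,n^{-2\alpha}\n f_{L^p(0,1;L^q)}\qquad\text{for }n\ge7 .
\]
\end{lem}

\begin{proof}
We may take $f$ real, smooth and compactly supported, so that Lemma \ref{l:loc} applies with all exponents. That lemma gives $\n{u(3)}_q+\n{u(3)}_2\le C\n f_{L^p(0,1;L^q)}$. Let $w$ be the multiple of $u(3+\cdot)$ with $\n{w(0)}_q+\n{w(0)}_2=1$, and put
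\[
y(t):=\n{w(t)}_2,\qquad a(t):=\n{\nabla w(t)}_2,\qquad M(t):=1+\int_0^ta\,d\tau .
\]
By \eqref{sharp}, $\frac d{dt}\int w\cdot\phi=\int(Dw\cdot\phi+w\cdot D\phi)$ whenever $\phi,D\phi\in L^2$. In particular, $yy'=-a^2$ and $y\le1$.

Fix $t>0$ and $0<\rho\le1$. Let $\psi$ be a solenoidal field on $\R^3$ with $\n\psi_2=1$ and Fourier support in $\overline{B_\rho}$. Let $\phi$ solve $D\phi+\Delta\phi=0$ in $(0,t)\times\R^3$ with $\phi(t)=\psi$. By \eqref{sharp} this is a backward heat flow. So $\phi$ remains solenoidal, has Fourier support in $\overline{B_\rho}$, and satisfies $\n\phi_2\le1$. Bernstein's inequality gives
\[
\n\phi_{q'}\le C\rho^{2\alpha},\qquad\n\phi_{W^{2,\infty}}\le C\rho^{3/2}.
\]
By Lemma \ref{l:cut}, the fields $\phi-\cC\phi$ and $(D+\Delta)\cC\phi$ are supported in $\overline{B_R}$ and have $L^2$ norm at most $C\rho^{3/2}$. Testing the equation for $w$ with $\cC\phi$ gives
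\[
\int w(t)\cdot\psi=\int w(t)\cdot(\phi-\cC\phi)(t)+\int w(0)\cdot\cC\phi(0)+\int_0^t\!\!\int w\cdot(D+\Delta)\cC\phi .
\]
By \eqref{poin}, the right-hand side is at most $C(\rho^{2\alpha}M(t)+\rho^{3/2}a(t))$ in modulus. This bounds the $L^2$ norm of the part of $w(t)$ with frequencies below $\rho$. The remaining part has norm at most $a/\rho$. Hence
\[
y\le C(\rho^{2\alpha}M+a/\rho).
\]
This also holds for $\rho>1$, since $y\le1\le M$. Optimizing in $\rho$, we get
\[
y^{1+\nu}\le CM^\nu a,\qquad\nu:=1/(2\alpha)<1 .
\]
As long as $y>0$, it follows that
\[
-y^{-\nu}y'=a^2y^{-1-\nu}\ge cM^{-\nu}M' .
\]
Integration shows that $M$ is bounded, because $\nu<1$ and $y(0)\le1$. Consequently $-y'\ge cy^{1+2\nu}$, and so $y(t)\le Ct^{-\alpha}$. We have shown that
\begin{equation}\label{L2}
\n{u(t)}_2\le C(t-3)^{-\alpha}\n f_{L^p(0,1;L^q)}\qquad\text{for }t>3 .
\end{equation}

Now let $h\in C_0^\infty((n-1,n+1)\times\Omega)$. Let $z$ solve the adjoint problem $-Dz-\Delta z+\nabla\qq=h$, $\Div z=0$, $z|_{\partial\Omega}=0$, with $z=0$ for $t>n+1$. After reversing time, this is a problem of the same type with the same $m$. Applying \eqref{L2} to the two halves of $h$, we obtain $\n{z(n/2)}_2\le Cn^{-\alpha}\n h_{L^{p'}(\R;L^q)}$. Since $\iint u\cdot h=\int u(n/2)\cdot z(n/2)$, the claim follows from \eqref{L2} by duality.
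\end{proof}

\begin{prop}\label{p:comp}
Let $p,q\in(1,\infty)$, and let $h\in L^p(\T;L^q(\Omega))$ be $\kappa$-periodic and vanish outside $B_R$. Then \eqref{lin} with force $h$ has a decaying $(p,q)$-solution $(w,\qq)$. Moreover, $\cC w=\cS k$ for some $k$ vanishing outside $B_R$, and
\[
[w,\qq]_{p,q}+\n k_{p,q}\le C(\Omega,p,q,m)\n h_{p,q}.
\]
\end{prop}

\begin{proof}
Choose $q_0\in(1,\min\{q,\frac65\})$, let $\alpha>\frac12$ be the corresponding rate, and put $r:=\max\{q,q_0'\}$. Set $H(t):=\n h_{L^p(t,t+1;L^q)}$. For $t\in\R$ and $j\ge0$, let $(w_j,\qq_j)$ be the causal solution with force $h1_{(t-j,t-j+1)}$. Since $\n h_{q_0}\le C\n h_q$, Lemmas \ref{l:loc} and \ref{l:dec} give
\[
\begin{aligned}
|w_j,\qq_j|_{p,q;(t,t+1)}&\le CH(t-j)&&\text{for }j<7,\\
|w_j,\qq_j|_{p,r;(t,t+1)}&\le Cj^{-2\alpha}H(t-j)&&\text{for }j\ge7 .
\end{aligned}
\]
These bounds are summable. Hence the causal solutions with force $h1_{(a,\infty)}$ converge, as $a\to-\infty$, to a solution $(w,\qq)$ with $w,\nabla\qq\in L^p_{\rm loc}(\R;L^q+L^r)$. A time shift by $T$ multiplies the approximations by $\kappa$ and replaces $a$ by $a-T$. So the limit is $\kappa$-periodic.

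Let $N(t)$ be the sum of the norms of $w$ in $L^p(t,t+1;W^{2,q}(\Omega_R))$ and of $Dw$ and $\nabla\qq$ in $L^p(t,t+1;L^q(\Omega_R))$. Then $N(t)\le C\sum_j(1+j)^{-2\alpha}H(t-j)$. We take the $L^p(\T)$ norm in $t$ and note that $\n H_{L^p(\T)}=\n h_{p,q}$ by Fubini's theorem. This gives, with $C$ independent of $T$,
\[
\n w_{L^p(\T;W^{2,q}(\Omega_R))}+\n{(Dw,\nabla\qq)}_{L^p(\T;L^q(\Omega_R))}\le C\n h_{p,q}.
\]
By Lemma \ref{l:cut}, $\cC w$ solves the whole-space problem with a force $k$ as claimed. In particular $k\in L^p(\T;L^{q_0}\cap L^q)$. Theorem \ref{t:whole}.iii yields $\cC w=\cS k$, and Theorem \ref{t:whole}.i provides the decay and the estimate outside $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.i and ii]
For $\Omega=\R^3$ this is Theorem \ref{t:whole}, so let $\Omega\neq\R^3$.

\emph{Existence.} Extend $f$ by zero, and let $(u_\infty,\pp_\infty)$ be the solution from Theorem \ref{t:whole}. We have
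\[
\n{u_\infty}_{L^p(\T;W^{2,q}(B_R))}\le C\n f_{p,q}.
\]
This follows from \eqref{mr} and \eqref{sob2} if $q<3/2$, from \eqref{mr} and \eqref{drift} if $3/2\le q<q_c$, and from Theorem \ref{t:whole}.ii otherwise. The dependence of the constant asserted in part ii arises here. By Lemma \ref{l:cut},
\[
h:=f-L\cC u_\infty-\nabla\big((1-\chi)\pp_\infty\big)
\]
vanishes outside $B_R$, and $\n h_{p,q}\le C\n f_{p,q}$. With $(w,\qq)$ and $k$ from Proposition \ref{p:comp}, the pair
\[
u:=\cC u_\infty+w,\qquad\pp:=(1-\chi)\pp_\infty+\qq
\]
solves \eqref{lin} and satisfies \eqref{mr}. If $q<q_c$, then $u=\cS(f+k)$ outside $B_R$. There \eqref{sob1}--\eqref{drift} follow from Theorem \ref{t:whole}. In $\Omega_R$ they follow from \eqref{poin}, Sobolev's embedding and $\lambda\le m$. For the pressure we use (F3).

\emph{Uniqueness.} Let $(u,\pp)$ be a decaying $(p,q)$-solution with $f=0$. By Lemma \ref{l:cut} and Theorem \ref{t:whole}.iii, $\cC u=\cS k$ with $k$ of bounded support. We may therefore lower $q$ and assume that $q<3/2$ and $u\in L^p(\T;L^r)$, where $r=3q/(3-2q)>3$.

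Let $h$ be $\bar\kappa$-periodic, with $h\in C_0^\infty((0,T)\times\Omega)$ on one period. Since $r'<3/2$, the existence part with time reversed gives a decaying $(p',r')$-solution $(z,\qq)$ to the adjoint problem $-Dz-\Delta z+\nabla\qq=h$. By \eqref{sob1} and \eqref{sob2}, $z\in L^{p'}(\T;L^{q'})$, and $\nabla u$ and $\nabla z$ lie in dual Lebesgue spaces. By (F3) the terms $\nabla\pp\cdot z$ and $u\cdot\nabla\qq$ integrate to zero.

Next, $\int\Delta u\cdot z=\int u\cdot\Delta z$. Indeed, the error caused by a cut-off at radius $\rho$ is at most $C\rho^{-1}\int_{\rho<|x|<2\rho}(|\nabla u||z|+|u||\nabla z|)$. This tends to zero because the integrand belongs to $L^{3/2}$. We conclude that
\[
\int_0^T\!\!\int u\cdot h=-\int_0^T\!\!\int(Du\cdot z+u\cdot Dz).
\]
Fix $t$ such that $b:=u^\sharp(t)\cdot z^\sharp(t)\in L^3(\R^3)$. By \eqref{sharp} and periodicity, $b\circ\Phi_T-b$ is integrable and the right-hand side equals $-\int(b\circ\Phi_T-b)$.

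To see that this integral vanishes, we may take $b$ real. The function $b_\varepsilon:=(|b|-\varepsilon)_+\operatorname{sgn}b$ is integrable, so $\int(b_\varepsilon\circ\Phi_T-b_\varepsilon)=0$. The integrand is dominated by $|b\circ\Phi_T-b|$, and we let $\varepsilon\to0$. Hence $u=0$.
\end{proof}

\section{The resolvent problem}\label{s:res}

In this section we assume \eqref{screw}. The next lemma splits $Du$ without the use of Fourier multipliers.

\begin{lem}\label{l:split}
Let $z$ be $\kappa$-periodic on $\R\times\R^3$ and locally in $L^p(\T;W^{2,q})$, with $Dz,\partial_1^2z\in L^p(\T;L^q)$. Suppose that $z(t+T_0)=\kappa_0z(t)$, where $|\kappa_0|=1$, $T_0>0$ and $\omega T_0\in2\pi\Z$. Write $\n\cdot=\n\cdot_{p,q}$, and put
\[
\mu:=(1-\bar\kappa_0)/T_0,\qquad M:=\n{Dz}+\tfrac12\lambda^2T_0\n{\partial_1^2z}.
\]
Then $\n{\mu z-\lambda\partial_1z}\le M$. If $\mu\ne0$, then also
\[
\lambda\n{\partial_1z}\le2M+\frac{3\lambda^2}{2|\mu|}\n{\partial_1^2z}.
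\]
\end{lem}

\begin{proof}
Let $\tau_hz(t,x):=z(t,x-he_1)$. Here $\Phi_ty=Q(t)y-\lambda te_1$ with $Q(t+T_0)=Q(t)$, so that $z^\sharp(t+T_0)=\kappa_0\tau_{\lambda T_0}z^\sharp(t)$. Integrating \eqref{sharp} over $(t,t+T_0)$ gives
\[
\n{\tau_{\lambda T_0}z-\bar\kappa_0z}\le T_0\n{Dz}.
\]
Taylor's formula gives
\begin{equation}\label{tay}
\n{\tau_hz-z+h\partial_1z}\le\tfrac12h^2\n{\partial_1^2z}.
\end{equation}
With $h=\lambda T_0$, these two inequalities prove the first claim. Applying $\tau_h-1$ to $\mu z-\lambda\partial_1z$, we get $|\mu|\,\n{\tau_hz-z}\le2M+\lambda h\n{\partial_1^2z}$. The second claim follows from this and \eqref{tay} with $h=\lambda/|\mu|$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{t:res} and \ref{t:per}]
Apply Theorem \ref{t:main} with $T=1$, $p=2$, $\kappa=e^{is}$ and $f=e^{ist}g$. If $u$ is the decaying solution, then so is $e^{-is\tau}u(\cdot+\tau)$ for every $\tau$. By uniqueness, $u=e^{ist}v$. This gives existence, uniqueness and \eqref{res1}, and for $q<3/2$ also the analogue of \eqref{sob2}. Summing over the Fourier modes of $f$ proves Theorem \ref{t:per}.i.

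Next apply Lemma \ref{l:split} to $z=(1-\chi)u$ with $T_0=2\pi/\omega$ and $\kappa_0=e^{2\pi is/\omega}$. By \eqref{res1} and \eqref{poin}, $\n{Dz}+\n{\partial_1^2z}\le C\n g_q$. Moreover,
\[
T_0\le\frac{2\pi}{d(s)},\qquad|\mu|=\frac\omega\pi\Big|\sin\frac{\pi s}\omega\Big|\ge\frac2\pi\dist(s,\omega\Z).
\]
Whether or not $\mu=0$, we obtain
\[
\lambda\n{\partial_1z}+\n{\dist(s,\omega\Z)z}\le C\big(1+\lambda^2/d(s)\big)\n g_q .
\]
The part $\chi u$ is controlled by \eqref{poin}, since $\lambda$ and $\dist(s,\omega\Z)$ are at most $m$. Together with \eqref{res1} this proves \eqref{res2}.

In Theorem \ref{t:per}.ii we have $d(s)\ge d$ for all $s\in\frac{2\pi}T\Z$, which settles the case $E=A(\T;L^q)$. For $E=L^p(\T;L^q)$ we argue as above with $T_0=2\pi/d$. This is an integer multiple of both $T$ and $2\pi/\omega$, so $\mu=0$.
\end{proof}

\section{Existence of solutions to the nonlinear problem}\label{s:NS}

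Let $p,q$ be as in Theorem \ref{t:NS}, and let $m\le1$. Denote the decaying solution to \eqref{lin} by $\cS_\Omega f$, and set
\[
\tn u:=\n{Du}_{p,q}+\n{\nabla^2u}_{p,q}+\n u_{L^\infty(\T;L^{3,\infty})}.
\]
The last term is scale invariant. It is what allows us to drop the relation between $\omega$ and $\lambda$.

\begin{lem}\label{l:lor}
Let $f\in L^p(\T;L^q(\Omega))$ be $\kappa$-periodic. Then $\tn{\cS_\Omega f}\le C(\n f_{p,q}+N)$ with $C=C(\Omega,p,q,T)$ in each of the following cases:
\begin{enumerate}[(1)]
\item $N=\n f_{1,1}$;
\item $f=\Div F$ and $N=\n F_{L^\infty(\T;L^{3/2,\infty})}$;
\item $\lambda>0$, $q\le6/5$ and $N=\lambda^{-1/2}\n f_{p,q}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{t:main}, only the Lorentz norm needs to be estimated. First let $\Omega=\R^3$ and $u=\cS f$. The condition $2/p+3/q<3$ means that $\tau^{-\frac32(\frac1q-\frac13)}$ belongs to $L^{p'}(0,T)$. Hence $\n{u_{\rm near}(t)}_3\le C\n f_{p,q}$. Let $\phi\in C_0^\infty(\R^3)$.

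In case (1), the monotonicity of $\n{e^{\tau\Delta}\PP\phi}_\infty$ and (F4) give
\[
\Big|\int u^\sharp_{\rm far}(t)\cdot\phi\Big|\le T\n f_{1,1}\sum_{k\ge1}\n{e^{kT\Delta}\PP\phi}_\infty\le C\n f_{1,1}\n\phi_{L^{3/2,1}} .
\]
In case (2), integration by parts in \eqref{S} and (F4) give $|\int u^\sharp(t)\cdot\phi|\le CN\n\phi_{L^{3/2,1}}$. Both cases follow, since $L^{3,\infty}$ is the dual of $L^{3/2,1}$. In case (3) we have $2q/(2-q)\le3$. We combine \eqref{far} with $\n{u_{\rm far}(t)}_\infty\le C\n f_{1,q}$, which holds because $3/(2q)>1$.

Now let $\Omega\ne\R^3$ and $u=\cS_\Omega f$. On $\Omega_R$ we use \eqref{poin} and the embedding
\[
W^{1,p}(0,T;L^q)\cap L^p(0,T;W^{2,q})\hookrightarrow C([0,T];B^{2-2/p}_{q,p})\hookrightarrow C([0,T];L^3).
\]
Outside $B_R$ we have $u=\cS((1-\chi)f+k)$ by Lemma \ref{l:cut} and Theorem \ref{t:whole}.iii. Here $k$ has bounded support and $\n k_{p,q}\le C\n f_{p,q}$, so case (1) applies to $k$. In cases (1) and (3), the whole-space estimate applies to $(1-\chi)f$. In case (2) we write $(1-\chi)f=\Div((1-\chi)F)+F\nabla\chi$. The last term has bounded support, and $\n{F\nabla\chi}_{p,q}\le CN$ because $q<3/2$.
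\end{proof}

\begin{proof}[Proof of Theorem \ref{t:NS}]
We work in the Banach space of periodic solenoidal fields with $\tn u<\infty$. For $v,w$ in this space, H\"older's inequality in Lorentz spaces and (F3) give
\[
\n{v\cdot\nabla w}_q\le C\n v_{L^{3,\infty}}\n{\nabla^2w}_q,\qquad\n{w\otimes v}_{L^{3/2,\infty}}\le C\n v_{L^{3,\infty}}\n w_{L^{3,\infty}} .
\]
Since $v\cdot\nabla w=\Div(w\otimes v)$, case (2) of Lemma \ref{l:lor} yields
\begin{equation}\label{bil}
\tn{\cS_\Omega(v\cdot\nabla w)}\le C\tn v\,\tn w .
\end{equation}
Put $u_0:=U+\cS_\Omega(f-LU)$. We apply case (1) to $LU$, and case (1) or (3) to $f$, and obtain $\tn{u_0}\le C\delta$. For small $\delta$, the map $u\mapsto u_0-\cS_\Omega(u\cdot\nabla u)$ is therefore a contraction of a ball of radius $2C\delta$ into itself. Its fixed point solves \eqref{NS}. The remaining integrability follows from Theorem \ref{t:main}.ii, applied to $u-U$.

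For the motion \eqref{screw}, write $u=\sum_ku_ke^{is_kt}$ with $s_k=2\pi k/T$, and use the norm
\[
\sum_k\Big(\n{is_ku_k+\omega\cR u_k-\lambda\partial_1u_k}_q+\n{\nabla^2u_k}_q+\n{u_k}_{L^{3,\infty}}\Big).
\]
The $k$-th term equals $\tn{u_ke^{is_kt}}$ when this mode is regarded as $e^{is_k}$-periodic with period $1$. Lemma \ref{l:lor} and \eqref{bil} hold for arbitrary multipliers $\kappa$, with the same constants. We fix one admissible $p$ and sum these estimates over modes and pairs of modes. The same contraction argument then applies, with constants independent of $T$, and Theorem \ref{t:per}.i gives the remaining integrability.
\end{proof}

\section{Construction of the counterexamples}\label{s:counter}

We first show that the range $q<q_c$ cannot be enlarged.

\begin{proof}[Proof of Theorem \ref{t:main}.iii]
We use the coordinates \eqref{mono}. Let $\theta\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$. For $\rho\ge1$, put $\rho_1:=\rho^2$ if $\lambda>0$, and $\rho_1:=\rho$ if $\lambda=0$. Define the solenoidal field $z_\rho$ by
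\[
z_\rho^\sharp(t,y):=\tfrac12\rot\Big[\theta\Big(\frac{y_1-\lambda t}{\rho_1}\Big)\,\theta\Big(\frac{|y'|}\rho\Big)\,e_1\wedge y\Big].
\]
By \eqref{mono} and axial symmetry, $z_\rho$ is $T$-periodic. We have $|Dz_\rho|+|\nabla^2z_\rho|\le C\rho^{-2}$, and the support has measure at most $C\rho^2\rho_1$. Thus $\n{Dz_\rho}_{p,q}+\n{\nabla^2z_\rho}_{p,q}\le C$ for $q\ge q_c$.

Moreover, $z_\rho^\sharp=e_1$ where $|y_1-\lambda t|<\rho_1$ and $|y'|<\rho$. So there is $\rho_0$ such that, for $\rho\ge\rho_0$, $z_\rho$ coincides on $B_R$ with the periodic unit vector $a(t)$ given by $a^\sharp=e_1$. The derivatives of the fields $z_{4^j\rho_0}$, $j\ge1$, have disjoint supports. The average $Z_n$ of the first $n$ of these fields therefore satisfies
\[
\n{DZ_n}_{p,q}+\n{\nabla^2Z_n}_{p,q}\le Cn^{1/q-1}\to0 .
\]
Let $U_a:=\frac12\rot(\chi\,a\wedge x)$, and let $(w,\qq)$ be the solution from Proposition \ref{p:comp} with force $LU_a$. Then $u_n:=Z_n+w-U_a$, with pressure $\qq$, is a decaying $(p,q)$-solution to \eqref{lin} with force $LZ_n\to0$. However, $\n{\nabla^2u_n}_{p,q}\to\n{\nabla^2(w-U_a)}_{p,q}$. This limit is positive, because $w-U_a$ decays and equals $-a\ne0$ on $\partial\Omega$.
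\end{proof}

From now on we assume \eqref{screw}. The remaining results rely on wave packets placed far from the body. They are singular sequences for the essential spectrum, which was determined in \cite{FN}.

\begin{lem}\label{l:wave}
Let $k\in\Z$ and $\xi\in\R\setminus\{0\}$. For large $N$ there are solenoidal fields $v_N\in C_0^\infty(\Omega)$ with $\cR v_N=ikv_N$ and the following property. For each $r\in[1,\infty]$, $N^{-3/r}\n{v_N}_r$ has a positive limit as $N\to\infty$, and
\[
\n{\partial_1v_N-i\xi v_N}_r+\n{\Delta v_N+\xi^2v_N}_r=O(N^{3/r-1}).
\]
\end{lem}

\begin{proof}
In cylindrical coordinates $(x_1,\varrho,\vartheta)$, let $W:=w(x_1,\varrho)e^{-ik\vartheta}e_\varrho$ with $0\neq w\in C_0^\infty((1,2)^2)$. Then $\cR W=ikW$. Put
\[
v_N:=\frac1{i\xi}\rot\big[e^{i\xi x_1}W(x/N)\big]=e^{i\xi x_1}\Big(e_1\wedge W+\frac{\rot W}{i\xi N}\Big)(x/N).
\]
The operator $\cR$ commutes with $\rot$, with dilations, and with multiplication by functions of $x_1$. This gives $\cR v_N=ikv_N$, and the estimates follow from the second expression.
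\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{t:res} and \ref{t:per}]
Let $\sigma:=s+\omega k$. Then $isv_N+\omega\cR v_N=i\sigma v_N$, and $(v_N,0)$ solves \eqref{res} with $g_N:=(i\sigma-\lambda\partial_1-\Delta)v_N$. By Lemma \ref{l:wave},
\[
\frac{\n{isv_N+\omega\cR v_N}_q}{\n{g_N}_q}\to\frac{|\sigma|}{|i(\sigma-\lambda\xi)+\xi^2|}\qquad(N\to\infty).
\]
Taking $\xi=1$ and $k\to\infty$ shows that $K\ge1$. Taking $|\sigma|=d(s)$ and $\xi=\sigma/\lambda$ shows that $K\ge\lambda^2/d(s)$. For Theorem \ref{t:per}.ii, choose $s\in\frac{2\pi}T\Z$ and $k$ with $\sigma=d$, take $\xi=d/\lambda$, and use $u=e^{ist}v_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
The group $\frac{2\pi}T\Z+\omega\Z$ is dense in $\R$. Hence there are $s_n\in\frac{2\pi}T\Z$ and $k_n\in\Z$ such that $\xi_n:=(s_n+\omega k_n)/\lambda$ is nonzero and tends to zero. Let $\psi_n$ be a multiple of $e^{is_nt}v_N$, with $v_N$ from Lemma \ref{l:wave} for $(k_n,\xi_n)$, and put $\phi_n:=\partial_1\psi_n$. We have
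\[
(D+\Delta)\psi_n=(i\lambda\xi_n-\lambda\partial_1+\Delta)\psi_n .
\]
Choosing $N=N_n$ large, we can therefore arrange that, at every time,
\[
\n{\phi_n}_{q'}=1,\qquad\n{(D+\Delta)\psi_n}_{q'}\le2|\xi_n|,\qquad\n{\phi_n}_\infty\le e^{-1/|\xi_n|}.
\]
By interpolation, $\n{\phi_n}_{r'}\le C_r|\xi_n|$ for every $r\in[1,q)$.

Define $\Lambda_n(f):=T^{-1}\int_0^T\!\int_\Omega f\cdot\phi_n$. Testing with functions $e^{-is_nt}g$, or with their real and imaginary parts, shows that $\Lambda_n$ has norm at least $\frac12$ on $E$. By the Banach--Steinhaus theorem, the set
\[
\mathcal M:=\Big\{f\in E:\ \sup_n|\Lambda_n(f)|/|\xi_n|<\infty\Big\}
\]
is meagre.

Suppose that $u$ is a solution as in part i. The field $\phi_n$ is solenoidal and compactly supported in $\Omega$, and $\partial_1$ commutes with $D+\Delta$. Testing the equation with $\phi_n$ gives
\[
|\Lambda_n(f)|=\Big|\frac1T\int_0^T\!\!\int_\Omega\partial_1u\cdot(D+\Delta)\psi_n\Big|\le2|\xi_n|\,\n{\partial_1u}_{1,q}.
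\]
In part ii there is the additional term $|\Lambda_n(u\cdot\nabla u)|\le C_r|\xi_n|\,\n{u\cdot\nabla u}_{1,r}$. In both cases $f\in\mathcal M$.
\end{proof}

\end{document}
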